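\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dlp}{\mathrm{Dlp}}
\newcommand{\dlcop}{\mathrm{Dlcop}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\title{A short proof of the triviality of loop products and coproducts
for rational Gorenstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
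Wakatsuki found three criteria for the vanishing of the loop product or
coproduct of a finitely generated Sullivan algebra. We give a short proof of
them. We write the shriek map of the diagonal as a composite with one factor
for each generator, every factor being a multiplication or a connecting
morphism. The criteria then come from the first factor, from the last factor,
and from counting the factors. The proof also weakens the hypothesis of
semi-purity to one that every minimal Sullivan algebra satisfies.
\end{abstract}

\section{Introduction}

The homology of the free loop space $LM$ of a closed oriented manifold $M$
carries the loop product of Chas and Sullivan \cite{CS} and the loop coproduct
of Cohen and Godin \cite{CG}. F\'elix and Thomas \cite{FT} defined both
operations for simply connected Gorenstein spaces. One of the two is often
zero. The first result in this direction concerns manifolds.

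\begin{thm}[{\cite[Corollary 3.2]{Tam}}]
A closed connected oriented manifold of Euler characteristic zero has
vanishing loop coproduct.
\end{thm}

Over a field $\K$ of characteristic zero, which we fix from now on, Sullivan
models give further cases.

\begin{thm}[{\cite[Theorem 14]{FT}}]
The classifying space of a compact connected Lie group has vanishing loop
product.
\end{thm}

\begin{thm}[{\cite[Proposition 1.4(2)]{Nai}}]
A simply connected Gorenstein space has vanishing loop coproduct if its minimal
model $(\wedge V,d)$ is pure and $\dim V^\even<\dim V^\odd<\infty$.
\end{thm}

Here \emph{pure} means that $dV^\even=0$ and $dV^\odd\subset\wedge V^\even$.
Wakatsuki \cite[Theorem 1.7]{Wak16} proved an analogue of the first theorem and
extended the other two. Two of his three criteria assume that $(\wedge V,d)$ is
\emph{semi-pure}, that is, that $dV^\even$ lies in the ideal generated by
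$V^\even$. We work with a weaker condition.

\begin{defn}
We call a Sullivan algebra $(\wedge V,d)$ \emph{even-minimal} if
$dV^\even\subset\wedge^{\geq2}V$.
\end{defn}

Minimal Sullivan algebras are even-minimal. So are semi-pure ones, because an
element of odd degree in the ideal generated by $V^\even$ has no linear term.
Hence the following statement contains Wakatsuki's theorem. In it, $\dlp$ and
$\dlcop$ are the dual loop product and coproduct, recalled in
Section~\ref{sec:string}.

\begin{thm}\label{thm:main}
Let $A=(\wedge V,d)$ be a Sullivan algebra such that $V$ is finite dimensional
and $V^1=0$.
\begin{enumerate}
\item Suppose that $A$ is even-minimal, that $V=\K x\oplus W$ with $|x|$ odd,
and that $A$ is a relative Sullivan algebra with base $(\wedge x,0)$. Then
$\dlcop=0$.
\item Suppose that $A$ is even-minimal, that $V=W\oplus\K x$ with $|x|$ even,
and that $A$ is a relative Sullivan algebra with base a Sullivan algebra
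$(\wedge W,d)$. Then $\dlp=0$.
\item Suppose that $\dim V^\even<\dim V^\odd$. Then $\dlcop=0$.
\end{enumerate}
\end{thm}

Both operations are built from the shriek map
$\Delta_!\in\Ext_{A\otimes A}(A,A\otimes A)$. The proof in \cite{Wak16}
constructs a resolution of $A$ adapted to the ideal of even generators. It then
builds a cocycle on this resolution and controls its values by several
inductions. For (3) it also needs a semi-pure model, obtained through
differential graded Lie algebras. That construction is extended in
\cite[Section 7]{Wak19} and applied in \cite{KNWY}. We know of no other proof
of the three criteria.

We do not write down a cocycle for $\Delta_!$. The multiplication
$A\otimes A\to A$ is a succession of quotients, each by a single cocycle. A
change of rings statement (Proposition~\ref{prop:change}) turns this into a
factorization
\[
 \Delta_!=\delta_1\circ\cdots\circ\delta_n ,
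\]
where $\delta_k$ is a multiplication if the $k$th generator is odd, and a
connecting morphism if it is even. In case (1), the multiplication of $A$ kills
$\delta_1$. In case (2), the exact sequence defining $\delta_n$ splits after
tensoring with the model of $LM\times LM$. In case (3), each odd factor raises
the order of vanishing along the diagonal by one, and each even factor lowers
it by at most one. Since the factorization holds for minimal models, no
semi-pure replacement is needed.

Several ingredients have precedents. Treating one generator at a time, with
these two kinds of step, is the idea behind the operator $\Phi$ of
\cite[Definition 5.1]{Wak16}, which extends a formula of Naito \cite{Nai}. The
even case of Proposition~\ref{prop:change} is a differential graded form of a
lemma of Rees \cite{Rees}. Its odd case is akin to the product formulas for
$\Ext$ in a fibration \cite{FHT88,Mur}, and even-minimality plays the role of
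Murillo's hypothesis of surjectivity on rational homotopy groups. The two
lemmas of Section~\ref{sec:proof} are also variants of known facts, as
indicated there. All of these steps are proved below.

\tableofcontents

\section{Rational homotopy theory}

Our terminology is that of \cite{FHT}. Modules are differential graded,
gradings are cohomological, and the Koszul sign rule is in force. We use the
following standard facts.

Let $R$ be a commutative differential graded algebra. If $F$ is a semifree
$R$-module, then $\Hom_R(F,-)$ and $F\otimes_R-$ preserve quasi-isomorphisms,
and $\Ext_R$ and $\Tor_R$ are computed with semifree resolutions
\cite[\S6]{FHT}. A relative Sullivan algebra is semifree over its base.

The elements of $\Ext_R(X,Y)$ are the graded morphisms $X\to Y$ in the derived
category of $R$. Thus they can be composed, and they act on $\Tor$. They can
also be restricted along an algebra map $R'\to R$, and restriction along a
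quasi-isomorphism is an equivalence of derived categories \cite{Kel}. A short
exact sequence $0\to X\to Y\to Z\to0$ of modules has a \emph{connecting
morphism} in $\Ext_R(Z,X)$. This morphism is natural in the sequence and
induces the connecting homomorphisms on $\Tor$.

Finally, we need minimal models in the following form.

\begin{thm}[{\cite[Theorem 14.9]{FHT}}]\label{thm:minimal}
Every Sullivan algebra $(\wedge V,d)$ is isomorphic to the tensor product of a
minimal Sullivan algebra $(\wedge V',d')$ and a contractible algebra
$(\wedge(E\oplus dE),d)$, where $d\colon E\to dE$ is bijective.
\end{thm}

In particular $V\cong V'\oplus E\oplus dE$. So if $V$ is finite dimensional,
then $\dim V^\odd-\dim V^\even$ is the same for $V$ and $V'$.

\section{String topology}\label{sec:string}

From now on $A=(\wedge V,d)$ is a Sullivan algebra with $\dim V<\infty$ and
$V^1=0$. Put $B=A\otimes A$, and let $\mu\colon B\to A$ be the multiplication.

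The algebra $A$ is Gorenstein \cite[Proposition 3.4]{FHT88}, and if $m$ is its
dimension, then $\Ext_B^*(A,B)\cong H^{*-m}(A)$ \cite[Theorem 12]{FT}. The
\emph{shriek map} $\Delta_!$ is a generator of $\Ext^m_B(A,B)\cong\K$. In other
words, it is a nonzero element of $\Ext_B(A,B)$ of the lowest possible degree.
We use only this characterization, which determines $\Delta_!$ up to a nonzero
scalar. For a $B$-module $X$, write
\[
 \Delta_!^X\colon\Tor_B(A,X)\longrightarrow\Tor_B(B,X)=H(X)
\]
for the map induced by $\Delta_!$.

Choose a relative Sullivan model $P\to A$ of $\mu$, and put
\[
 L=A\otimes_BP,\qquad N=P\otimes_BP.
\]
The map $P\to A$ induces a quasi-isomorphism $N\to L$ of $B$-modules. When $A$
is a model of $M$, the $A$-algebra $L$ is a model of the evaluation $LM\to M$,
and the $B$-algebra $N$ is a model of the map $LM\to M\times M$,
$\gamma\mapsto(\gamma(0),\gamma(\frac12))$. Both $\Tor_B(A,L\otimes L)$ and
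$\Tor_B(A,N)$ then compute the cohomology of $LM\times_MLM$. The dual loop
product and coproduct are the composites
\begin{align*}
 \dlp&\colon H(L)\xrightarrow{\ \mathrm{comp}^*\ }\Tor_B(A,L\otimes L)
 \xrightarrow{\ \Delta_!^{L\otimes L}\ }H(L\otimes L),\\
 \dlcop&\colon H(L\otimes L)\xrightarrow{\ \mathrm{incl}^*\ }\Tor_B(A,N)
 \xrightarrow{\ \Delta_!^{N}\ }H(N)\cong H(L);
\end{align*}
see \cite{FT,Nai} and \cite[Section 3]{Wak16}. The first arrows model the
composition of loops and the inclusion of $LM\times_MLM$ in $LM\times LM$.
Their formulas will not be needed, since we prove that the second arrows
vanish. That vanishing does not depend on the choice of $P$, because any two
choices are homotopy equivalent $B$-modules.

\section{Construction of the shriek map}

We first treat the quotient by one cocycle. Let $R=(\wedge z\otimes\wedge U,d)$
be a relative Sullivan algebra with base $(\wedge z,0)$, having finitely many
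generators, all of degree at least $2$. Let $S=R/zR=(\wedge U,\bar d)$.

\begin{defn}
We define $\delta_z\in\Ext_R(S,R)$ as follows. If $|z|$ is odd, it is the class
of the map $S\to R$, $[r]\mapsto zr$, and has degree $|z|$. If $|z|$ is even,
it is the connecting morphism of
\[
 0\longrightarrow R\xrightarrow{\ z\ }R\longrightarrow S\longrightarrow0,
\]
and has degree $1-|z|$.
\end{defn}

\begin{prop}\label{prop:change}
If $R$ is even-minimal, then for every $S$-module $X$ the map
\[
 \Ext_S(X,S)\longrightarrow\Ext_R(X,R),\qquad
 \varphi\longmapsto\delta_z\circ\varphi,
\]
is an isomorphism.
\end{prop}

\begin{proof}
Let $Q=R\otimes\wedge u$ with $du=z$. The algebra map
$\varepsilon\colon Q\to S$ with $\varepsilon(u)=0$ is a quasi-isomorphism,
since it arises from $\wedge(z,u)\to\K$ by applying $R\otimes_{\wedge z}-$.
Thus $Q$ is an $R$-semifree resolution of $S$. Up to sign, $\delta_z$ is
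represented by the $R$-linear map $\tau\colon Q\to R$ given by
\[
 \begin{array}{lll}
 \tau(1)=0, & \tau(u)=1 & \text{if $|z|$ is even},\\
 \tau(1)=z, & \tau(u^k)=0\quad(k\geq1) & \text{if $|z|$ is odd}.
 \end{array}
\]
It suffices to show that the map of $Q$-modules
\[
 \lambda\colon Q\longrightarrow\Hom_R(Q,R),\qquad\lambda(q)(q')=\tau(qq'),
\]
is a quasi-isomorphism. Indeed, let $F$ be a $Q$-semifree resolution of $X$. It
is also $R$-semifree, and $\lambda$ then induces a quasi-isomorphism
\[
 \Hom_Q(F,Q)\longrightarrow\Hom_Q(F,\Hom_R(Q,R))=\Hom_R(F,R),\qquad
 \varphi\longmapsto\tau\varphi.
\]
As $\Ext_Q(X,Q)\cong\Ext_S(X,S)$, this gives the proposition.

If $|z|$ is even, then $\lambda$ is bijective, because $\lambda(u),\lambda(1)$
is the $R$-basis dual to the basis $1,u$ of $Q$.

Let $|z|$ be odd, and put $c=|u|=|z|-1>0$. Write $R=S\oplus zS$ as a graded
vector space, and
\[
 ds=\bar ds+z\,\theta(s)\qquad(s\in S=\wedge U).
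\]
Then $\theta$ is a derivation of $\wedge U$ of degree $-c$. For $v\in U$, a
constant term in $\theta(v)$ would force $|v|=c$ to be even and $dv$ to have a
linear term, which even-minimality excludes. Hence $\theta$ does not decrease
word length. Word length is bounded on $S^i$, whereas the least word length
occurring in $S^{i+jc}$ tends to infinity with $j$, since $\dim U<\infty$.
Therefore, for each $i$,
\begin{equation}\label{eq:nil}
 \theta^j(S^{i+jc})=0\quad\text{for all large $j$}.
\end{equation}

A homogeneous $f\in\Hom_R(Q,R)$ is the same as two sequences $a=(a_k)_{k\geq0}$
and $b=(b_k)_{k\geq0}$ in $S$, of the appropriate degrees, with
$f(u^k/k!)=a_k+zb_k$. With $a_{-1}=0$, its differential is
\[
 (Df)(u^k/k!)=\bar da_k+z\,(\theta a_k-a_{k-1}-\bar db_k).
\]
The map $\lambda$ is $\varepsilon$ followed by the inclusion of the subcomplex,
isomorphic to a shift of $S$, in which only $b_0$ may be nonzero. By the
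formula for $D$, the quotient by this subcomplex is, up to a shift, the mapping
cone of
\[
 T\colon(a_k)_{k\geq0}\longmapsto(\theta a_k-a_{k-1})_{k\geq1}.
\]
The map $T$ is injective: $Ta=0$ gives $a_k=\theta^ja_{k+j}$ for all $j$, so
$a_k=0$ by \eqref{eq:nil}. It is surjective: $Ta=(b_k)_{k\geq1}$ is solved by
\[
 a_k=-\sum_{j\geq0}\theta^jb_{k+1+j},
\]
and each of these sums is finite by \eqref{eq:nil}. So the cone is acyclic, and
$\lambda$ is a quasi-isomorphism.
\end{proof}

We now apply this to $\mu$. Choose a homogeneous basis $v_1,\dots,v_n$ of $V$
with $dv_k\in A_{k-1}$, where $A_k=\wedge(v_1,\dots,v_k)$. Put
\[
 R_k=A\otimes_{A_k}A,\qquad z_k=1\otimes v_k-v_k\otimes1.
\]
Identifying $A$ with the left factor, we have
$R_k=A\otimes\wedge(z_{k+1},\dots,z_n)$ as a graded algebra, and $\mu$ is the
composite
\[
 B=R_0\longrightarrow R_1\longrightarrow\cdots\longrightarrow R_n=A.
\]
Since $dv_k\in A_{k-1}$, the element $z_k$ is a cocycle of $R_{k-1}$, and
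$R_k=R_{k-1}/z_kR_{k-1}$. Listing the generators as
$z_k,v_1,\dots,v_n,z_{k+1},\dots,z_n$ shows that $R_{k-1}$ is a relative
Sullivan algebra with base $(\wedge z_k,0)$. So we have classes
\[
 \delta_k=\delta_{z_k}\colon R_k\longrightarrow R_{k-1},
\]
which we restrict to the derived category of $B$.

\begin{thm}\label{thm:factor}
If $A$ is even-minimal, then $\Delta_!=\delta_1\circ\cdots\circ\delta_n$ up to
a nonzero scalar.
\end{thm}

\begin{proof}
If $|v_j|$ is even, then $dv_j$ is decomposable, and hence so is
$dz_j=1\otimes dv_j-dv_j\otimes1$. Thus every $R_k$ is even-minimal.
Proposition~\ref{prop:change}, applied $n$ times with $X=A$, gives homogeneous
isomorphisms
\[
 H(A)=\Ext_{R_n}(A,R_n)\cong\Ext_{R_{n-1}}(A,R_{n-1})\cong\cdots\cong
 \Ext_B(A,B).
\]
They send $1$ to $\delta_1\circ\cdots\circ\delta_n$, which is therefore a
nonzero element of the lowest possible degree.
\end{proof}

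The next consequence takes the place of \cite[Proposition 5.8]{Wak16}.

\begin{prop}\label{prop:order}
Suppose that $A$ is even-minimal and $e=\dim V^\odd-\dim V^\even>0$. Then, in
the derived category of $B$, the map $\Delta_!$ factors through the inclusion
$(\Ker\mu)^e\subset B$.
\end{prop}

\begin{proof}
For $j\in\Z$, let $J_k^j=A\otimes\wedge^{\geq j}(z_{k+1},\dots,z_n)$. This is
the $j$th power of $\Ker(R_k\to A)$ if $j>0$, and it is $R_k$ if $j\leq0$. In
either case it is a differential ideal of $R_k$.

If $|v_k|$ is odd, then multiplication by $z_k$ maps $J_k^j$ into
$J_{k-1}^{j+1}$. If $|v_k|$ is even, then sorting monomials according to
whether they contain $z_k$ gives an exact sequence
\[
 0\longrightarrow J_{k-1}^{j-1}\xrightarrow{\ z_k\ }J_{k-1}^j
 \longrightarrow J_k^j\longrightarrow0,
\]
which is contained in the sequence defining $\delta_k$. So the restriction of
$\delta_k$ to $J_k^j$ factors through $J_{k-1}^{j+1}$ in the odd case and, by
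naturality of connecting morphisms, through $J_{k-1}^{j-1}$ in the even case.
Starting from $A=J_n^0$ and applying $\delta_n,\dots,\delta_1$ in turn, we
arrive at $J_0^e=(\Ker\mu)^e$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We need one lemma for each operation. The first is
\cite[Lemma 6.3]{Wak16}, with the hypothesis imposed on a class instead of a
cocycle.

\begin{lem}\label{lem:coproduct}
If $\mu\circ\Delta_!=0$ in $\Ext_B(A,A)$, then $\dlcop=0$.
\end{lem}

\begin{proof}
The $B$-modules $N$ and $L$ are quasi-isomorphic, so it is enough to show that
$\Delta_!^L=0$. Let $f\colon P\to B$ represent $\Delta_!$. Since $B$ acts on
$L$ through $\mu$, the map $\Delta_!^L$ is induced by
\[
 P\otimes_BL\longrightarrow L,\qquad p\otimes l\longmapsto\mu(f(p))\,l.
\]
A $B$-linear null-homotopy $h$ of $\mu f$ gives the null-homotopy
$p\otimes l\mapsto h(p)\,l$ of this map.
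\end{proof}

The second lemma is visible in the usual model of the free loop space. As $A$
need not be minimal, we give a proof, using the standard step for extending a
model of the multiplication \cite[Example 2.48]{FOT}.

\begin{lem}\label{lem:loop}
Let $A=(C\otimes\wedge x,d)$, where $C=(\wedge W,d)$ is a Sullivan algebra,
$dx\in C$ and $|x|$ is even. Then $P$ can be chosen so that $L=A\otimes_CL'$
for a semifree $C$-module $L'$.
\end{lem}

\begin{proof}
Let $P'\to C$ be a relative Sullivan model of the multiplication
$C\otimes C\to C$. Its kernel is acyclic and contains the cocycle
$1\otimes dx-dx\otimes1$, which is therefore $dw$ for some $w$ in the kernel.
Put $z=1\otimes x-x\otimes1$ and
\[
 P=(B\otimes_{C\otimes C}P')\otimes\wedge u,\qquad du=z-w.
\]
Since $B$ is semifree over $C\otimes C$, the map
$B\otimes_{C\otimes C}P'\to A\otimes_CA$ is a quasi-isomorphism. It sends $z-w$
to $z$, and $P$ is the cone of multiplication by $z-w$. So $P$ maps
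quasi-isomorphically to the cone of the injective map $z$ on $A\otimes_CA$, and
hence to its cokernel $A$. Thus $P$ is a relative Sullivan model of $\mu$. As
$\mu(z)=0$, we have $L=A\otimes_CL'$, where
$L'=(C\otimes_{C\otimes C}P')\otimes\wedge u$ and $du=-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Choose the basis with $v_1=x$. Then $\delta_1$ is multiplication by $z_1$,
and $\mu(z_1)=0$. Hence $\mu\circ\Delta_!=0$ by Theorem~\ref{thm:factor}, and
Lemma~\ref{lem:coproduct} applies.

(2) Choose the basis with $v_n=x$ and $A_{n-1}=C=\wedge W$. Then $\delta_n$ is
the connecting morphism of
\[
 0\longrightarrow A\otimes_CA\xrightarrow{\ z_n\ }A\otimes_CA
 \longrightarrow A\longrightarrow0.
\]
As a sequence of $C\otimes C$-modules, this is split by the chain map
$a\mapsto a\otimes1$. By Lemma~\ref{lem:loop}, we may assume that $L\otimes L$
is the semifree $B$-module $B\otimes_{C\otimes C}(L'\otimes L')$, so that
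\[
 -\otimes_B(L\otimes L)=-\otimes_{C\otimes C}(L'\otimes L').
\]
This functor takes the sequence to a split exact sequence of complexes. Hence
$\delta_n$ induces zero on $\Tor_B(-,L\otimes L)$. By Theorem~\ref{thm:factor}
so does $\Delta_!$, and $\dlp=0$.

(3) By Lemma~\ref{lem:coproduct}, it suffices to prove that
$\mu\circ\Delta_!=0$. Let $A'\to A$ be the minimal model given by
Theorem~\ref{thm:minimal}. Restriction along $A'\otimes A'\to A\otimes A$ is an
equivalence of derived categories which identifies the two multiplication maps,
and hence also the two shriek maps. The number $\dim V^\odd-\dim V^\even$ is
unchanged. So we may assume that $A$ is minimal. Then $\Delta_!$ factors
through $\Ker\mu$ by Proposition~\ref{prop:order}, and $\mu\circ\Delta_!=0$.
\end{proof}

\begin{rmk}
Even-minimality is used only to obtain \eqref{eq:nil}, but it cannot be dropped
from (1) or (2). Take $A=(\wedge(y,x),d)$ with $|y|=3$, $|x|=2$, $dy=0$ and
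$dx=y$. This is a relative Sullivan algebra with base $(\wedge y,0)$ and last
generator $x$, so it has both of the required decompositions. Yet it is a model
of a point, for which $\dlp$ and $\dlcop$ are isomorphisms.
\end{rmk}

\end{document}
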